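\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Adjunction conditions and Du Bois invariants\\ in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that the Du Bois invariant $b^{n-p,p}$ of an $n$-dimensional isolated complete intersection
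singularity is non-zero for $1\leq p<n/2$, except for the ordinary double point of dimension $2p+1$.
The range of $p$ is sharp. Consequently the threefold ordinary double point is the only such
singularity of dimension at least three whose Barlet $(n-1)$-forms agree with the corresponding part
of the filtered de Rham complex. This settles a problem left open by Steenbrink, and determines the
projective hypersurfaces of these dimensions to which his description of the Jacobian ring applies.
\end{abstract}

\section*{Introduction}
Consider a hypersurface $X=V(F)\subset\PP^{n+1}$ of degree $d$ with isolated singularities, and its
Jacobian ring
$$\calR=\calS/(\partial_0F,\ldots,\partial_{n+1}F),\qquad \calS=\C[X_0,\ldots,X_{n+1}].$$
Put $H^k_0(X)=H^k(X,\C)/H^k(\PP^{n+1},\C)$. For smooth $X$, Griffiths \cite{Gr69} identified
$\calR_{2d-n-2}$ with $\Gr_F^{n-1}H^n_0(X)$. Steenbrink \cite{Ste04} extended this to an exact sequence
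\begin{equation}\label{seq}
0\to \Gr_F^{n-1}H^n_0(X)\to \calR_{2d-n-2}\to \bigoplus_{x}T^1_{X,x}\to \Gr_F^{n-1}H^{n+1}_0(X)\to 0,
\end{equation}
under the hypothesis that the sheaf $\omega_X^{n-1}$ of Barlet forms coincides with the graded piece
$\tilde\Omega_X^{n-1}$ of the filtered de Rham complex. The hypothesis is local. It asks that at each
singular point two invariants $q'$ and $b^{n-1,1}$ vanish, or equivalently that the Tjurina number
$\tau$ equals the Hodge number $s_{n-1}$ of the Milnor fibre.

Steenbrink proved that no plane curve singularity has this property, and he characterized the surface
singularities which have it. For $n\geq3$ he found one example, the threefold ordinary double point,
and gave evidence that there are no others. He treated the singularities $f(x,y)+zw$, and stated that
Hertling's variance conjecture would exclude the dimensions $n\geq9$. That conjecture has since been
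disproved \cite{BKL}.

We prove that there are indeed no other examples. The argument needs only the vanishing of $b^{n-1,1}$,
it works for complete intersections, and it covers all degrees between $n/2$ and $n$. The result
(Theorem \ref{main}) is as follows.
\begin{quote}\em
Let $(X,x)$ be an isolated complete intersection singularity of dimension $n$, let
$\pi:(Y,E)\to(X,x)$ be a good resolution, and let $1\leq p<n/2$. Then
$R^p\pi_\ast\Omega^{n-p}_Y(\log E)(-E)=0$ if and only if $n=2p+1$ and $(X,x)$ is an ordinary double point.
\end{quote}
Examples show that the bound on $p$ is sharp, and that neither ``isolated'' nor ``complete
intersection'' can be omitted. We also obtain a converse to Steenbrink's global result: for $n\geq3$
an exact sequence (\ref{seq}) exists only if $X$ is smooth or a nodal threefold (Theorem \ref{global}).

The closest earlier non-vanishing theorem is that of Musta\c{t}\u{a}, Olano, Popa and Witaszek
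\cite[Theorem 1.5]{MOPW}. It concerns hypersurfaces with minimal exponent greater than $p+1$; we make
no assumption on the minimal exponent. Musta\c{t}\u{a} and Witaszek \cite{MW} study the comparison
problem for $k$-forms on hypersurfaces under a hypothesis which, for isolated singularities, reads
$k\leq n-2$. Among rational hypersurface singularities the threefold node is also characterized by
the vanishing of a different invariant, $b^{1,1}$; see \cite{NS}. Finally, for hypersurfaces of
dimension $n\geq4$ the inequality $\tau>s_{n-1}$ can be deduced from a recent theorem of Zhang
\cite{Z}, as we explain in Section \ref{sec:local}. Our proof does not use these results.

The proof has two parts. Hodge theory turns the vanishing into a property of the relations between the
partial derivatives of $\sum y_if_i$, where the $f_i$ are the equations of $X$: in a certain degree,
all of them have divergence zero in the Jacobian ring. An elementary argument with two Koszul
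complexes then shows that this only happens for an ordinary double point.

\section{Differentials on complete intersections}
In Sections 1--3, $(X,x)$ is an isolated complete intersection singularity (\emph{icis}) of dimension
$n\geq2$; the point $x$ is always singular. By finite determinacy we may assume that $X$ is defined, in
an affine open neighbourhood $M$ of $x=0$ in $\C^N$, by polynomials $f_1,\ldots,f_r$ in
$z_1,\ldots,z_N$ of order at least two at $0$. Here $r\geq1$, $N=n+r$, and $U=X\setminus\{x\}$ is
smooth. Sheaves are algebraic, and cohomology groups are taken in the limit over the neighbourhoods
of $x$. We write $\calO=\calO_{M,x}$, with maximal ideal $\m$.

\subsection*{Du Bois invariants}
Let $\pi:Y\to X$ be a resolution which is an isomorphism over $U$ and for which the reduced fibre
$E=\pi^{-1}(x)$ is a divisor with simple normal crossings. For $k\geq1$ the graded pieces of the
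filtered de Rham complex \cite{DB} are
$$\tilde\Omega^k_X=R\pi_\ast\Omega^k_Y(\log E)(-E).$$
The \emph{Du Bois invariants} are $b^{k,q}=\dim H^q(Y,\Omega^k_Y(\log E)(-E))$ for $q\geq1$. They
vanish for $k+q>n$; see \cite{Ste97}. The sheaf $\omega^k_X$ of Barlet forms is the direct image of
$\Omega^k_U$ on $X$, and $q'$ is the length of $\omega_X^{n-1}/\pi_\ast\Omega^{n-1}_Y(\log E)(-E)$.
We shall study the restriction maps
$$\rho_j:H^j(Y,\Omega^{n-j}_Y(\log E)(-E))\to H^j(U,\Omega^{n-j}_U),\qquad 1\leq j\leq n-1.$$

We use two standard facts.
\begin{itemize}
\item If $\calF$ is locally free on $Y$ and $q>0$, the cup product with values in $H^n_E(\omega_Y)$,
followed by the trace, is a perfect pairing between $H^q(Y,\calF)$ and
$H^{n-q}_E(\calF^\vee\otimes\omega_Y)$.
\item The spectral sequence with $E_1^{k,q}=H^q(E,\Omega^k_Y(\log E)\otimes\calO_E)$, which converges to
the cohomology of the link, degenerates at $E_1$ \cite[Sect.~1]{Ste83}.
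\end{itemize}

\begin{lemma}\label{dual}
Let $p,j\geq1$ with $p+j=n-1$. If $\rho_p=0$, then the image of
$d:H^j(U,\Omega^p_U)\to H^j(U,\Omega^{p+1}_U)$ is contained in the image of $\rho_j$.
\end{lemma}
{\em Proof } Put $\calF=\Omega^{n-p}_Y(\log E)(-E)$, so that
$\calF':=\calF^\vee\otimes\omega_Y=\Omega^p_Y(\log E)$. As $\rho_p=0$, the map
$H^p_E(\calF)\to H^p(Y,\calF)$ is surjective. A class in the kernel of
$H^{j+1}_E(\calF')\to H^{j+1}(Y,\calF')$ has cup product zero with $H^p_E(\calF)$, hence with
$H^p(Y,\calF)$, so it is zero by duality. Therefore $H^j(Y,\calF')\to H^j(U,\Omega^p_U)$ is surjective.

Let $\alpha\in H^j(Y,\Omega^p_Y(\log E))$. By the degeneration, $d\alpha$ restricts to zero in
$H^j(E,\Omega^{p+1}_Y(\log E)\otimes\calO_E)$. So it comes from $H^j(Y,\Omega^{p+1}_Y(\log E)(-E))$,
which is the source of $\rho_j$.
QED

\subsection*{Residues and the Jacobian ring}
We grade $\calO[y]=\calO[y_1,\ldots,y_r]$ by the degree in $y$, and put
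$$\phi_{il}=\frac{\partial f_i}{\partial z_l}\in\m,\qquad g_l=\sum_iy_i\phi_{il},\qquad
J=(g_1,\ldots,g_N,f_1,\ldots,f_r)\subset\m[y].$$
Thus $A=\calO[y]/J$ is the Jacobian ring of $\sum y_if_i$, and $A_j=\mathrm{Sym}^jT^1_{X,x}$. We also
write $S=\calO_{X,x}[y]$ and $I=(g_1,\ldots,g_N)S$, so that $A=S/I$.

A \emph{relation of degree $j$} is a tuple $\Xi=(\xi_1,\ldots,\xi_N,\eta_1,\ldots,\eta_r)$ with
$\xi_l\in\calO[y]_j$, $\eta_i\in\calO[y]_{j+1}$ and
$$\sum_l\xi_lg_l+\sum_i\eta_if_i=0.$$
Its \emph{divergence} is
$$\dv\Xi=\sum_l\frac{\partial\xi_l}{\partial z_l}+\sum_i\frac{\partial\eta_i}{\partial y_i}\in\calO[y]_j.$$

We connect these objects with differential forms by means of local cohomology, as in \cite{MOPW,MP}.
Let $\calH=\calH^r_X(\calO_M)$, and let $P_k\calH$ be the subsheaf annihilated by
$(f_1,\ldots,f_r)^{k+1}$. For $u=\sum u_ay^a\in\calO[y]$ we put
$$[u]=\sum_a\frac{(-1)^{|a|}\,a!\,u_a}{f_1^{a_1+1}\cdots f_r^{a_r+1}}\in\calH_x .$$
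Then
\begin{equation}\label{rules}
\frac{\partial}{\partial z_l}[u]=\left[\frac{\partial u}{\partial z_l}+g_lu\right],\qquad
[f_iu]=f_i[u]=-\left[\frac{\partial u}{\partial y_i}\right].
\end{equation}
As the $f_i$ form a regular sequence, $u\mapsto[u]$ induces isomorphisms $S_k\simeq\Gr^P_k\calH_x$. We
call the resulting map $P_k\calH_x\to S_k$ the \emph{symbol}.

For a filtered left $\calD_M$-module $(\calN,F)$, let $K_j(\calN)$ be the complex which has
$\Gr^F_q\calN\otimes\Omega_M^{N-j+q}$ in degree $q$. Up to a shift these are the graded pieces of the de
Rham complex of $\calN$. The complex $K_j:=K_j(\calH,P)$ has stalk
$$S_0\otimes\Omega_M^{N-j}\to\cdots\to S_{j-1}\otimes\Omega_M^{N-1}\to S_j\otimes\Omega_M^N,$$
with differential $\sum g_l\,dz_l\wedge=\sum y_i\,df_i\wedge$. Hence $H^j(K_j)=A_j$. Near a point of $U$
the $f_i$ are part of a coordinate system, and the differential is that of the Koszul complex of
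$y_1,\ldots,y_r$. So over $U$ the map
\begin{equation}\label{res}
\alpha\mapsto[1]\,df_1\wedge\cdots\wedge df_r\wedge\alpha
\end{equation}
is a filtered quasi-isomorphism from $\Omega_U^\bullet[-r]$ to the de Rham complex of $\calH$. In
particular $K_j|_U\simeq\Omega_U^{n-j}$.

\begin{lemma}\label{divergence}
Let $1\leq j\leq n-1$. The restriction map $A_j=H^j(K_j)\to H^j(U,\Omega_U^{n-j})$ is injective. It
sends the divergence of every relation of degree $j$ into $dH^j(U,\Omega_U^{n-j-1})$.
\end{lemma}
{\em Proof } The complex $K_j$ consists of free $\calO_X$-modules in non-negative degrees, and
$\calO_{X,x}$ has depth $n$. So $H^q_{\{x\}}(K_j)=0$ for $q<n$, which gives the injectivity.

To a relation $\Xi$ of degree $j$ we associate the form
$$\vartheta=\sum_l(-1)^{l-1}[\xi_l]\,dz_1\wedge\cdots\wedge\widehat{dz_l}\wedge\cdots\wedge dz_N
\in P_j\calH\otimes\Omega_M^{N-1}.$$
By (\ref{rules}) we have $[\sum\xi_lg_l]=-[\sum\eta_if_i]=[\sum\partial\eta_i/\partial y_i]$, so
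$$d\vartheta=[\dv\Xi]\,dz_1\wedge\cdots\wedge dz_N\in P_j\calH\otimes\Omega^N_M.$$
Thus $\vartheta$ defines a class in $H^j(K_{j+1})$, and the connecting homomorphism
$H^j(K_{j+1})\to H^j(K_j)$ of the filtration maps it to $\dv\Xi$. Over $U$ the map (\ref{res})
identifies this connecting homomorphism with $\pm d$.
QED

\vspace{4mm}\noindent
From now on we regard $A_j$ as a subspace of $H^j(U,\Omega_U^{n-j})$.

\begin{lemma}\label{monotone}
We have $\im\rho_j\subset A_j$ for $1\leq j\leq n-1$. If $\rho_p=0$, then $\rho_j=0$ for
$p\leq j\leq n-1$.
\end{lemma}
{\em Proof } As $X$ is a complete intersection, $\Q_X[n]$ is perverse, so $\Q^H_X[n]$ is a mixed Hodge
module \cite{Sa90}. Let $(\calN,F)$ be the underlying filtered left $\calD_M$-module, with $F$ indexed
in such a way that $(\calN,F)=(\calH,P)$ on $M\setminus\{x\}$. We use the following results of M.~Saito.
\begin{itemize}
\item The filtered de Rham complex of $\calN$ is, up to a shift, that of $X$
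\cite[Theorem 4.2]{Sa00}. In particular there are isomorphisms $\tilde\Omega_X^{n-j}\simeq K_j(\calN)$,
given over $U$ by (\ref{res}) up to a non-zero constant.
\item As $f_i$ vanishes on the support of $\calN$, we have $f_iF_{j+1}\calN\subset F_j\calN$
\cite[Lemme 3.2.6]{Sa88}.
\end{itemize}
The sheaves $P_k\calH$ are iterated extensions of free $\calO_X$-modules, so they have depth $n\geq2$ at
$x$. Hence the identification over $M\setminus\{x\}$ extends uniquely to a morphism
$\sigma:(\calN,F)\to(\calH,P)$ of filtered $\calD_M$-modules, and $\rho_j$ factors as
$$H^j(K_j(\calN))\stackrel{\sigma}{\longrightarrow}A_j\subset H^j(U,\Omega_U^{n-j}).$$

Let $B_j\subset S_j$ be the set of symbols of the elements of $\sigma(F_j\calN_x)$. Since $K_j(\calN)$
ends in degree $j$, the image of $\rho_j$ is the image of $B_j$ in $A_j$. If $u\in F_{j+1}\calN_x$
has symbol $b$, then $f_iu\in F_j\calN_x$ has symbol $-\partial b/\partial y_i$, by (\ref{rules}).
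Euler's formula $(j+1)b=\sum y_i\,\partial b/\partial y_i$ now gives $B_{j+1}\subset\sum y_iB_j$. So
$B_j\subset I$ implies $B_{j+1}\subset I$.
QED

\section{Relations with vanishing divergence}
This section is purely algebraic. Its aim is the following.

\begin{theorem}\label{algebra}
Let $1\leq j\leq n-1$. Suppose that $\dv\Xi\in J$ for every relation $\Xi$ of degree $j$. Then $(X,x)$
is an ordinary double point and $n=2j+1$.
\end{theorem}

We shall work with the condition
\begin{itemize}
\item[$(C_m)$] every relation of degree $m$ has $\xi_1,\ldots,\xi_N\in J$.
\end{itemize}
Equivalently: if $\xi_l\in S_m$ and $\sum\xi_lg_l=0$ in $S$, then all $\xi_l$ lie in $I$. This says that
the conormal module $I/I^2$ is free on the $g_l$ in degree $m+1$. The argument is modelled on the theorem
of Ferrand and Vasconcelos \cite{Fe,V} about ideals with free conormal module, and on the use of
derivations of Tor algebras as in \cite{GL}. Here freeness is given in one degree only, so we first
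have to propagate it.

\begin{lemma}\label{propagate}
If $1\leq m\leq n-1$, then $(C_m)$ implies $(C_{m+1})$.
\end{lemma}
{\em Proof } Let $G=S\otimes\bigwedge(dy_1,\ldots,dy_r)$, and let $G^k_a$ consist of the $k$-forms with
coefficients in $S_a$. Let $d_y$ be the exterior derivative in the variables $y$, and $\kappa$ the
contraction with $\sum y_i\,\partial/\partial y_i$. Then $\kappa d_y+d_y\kappa$ is multiplication by
$a+k$ on $G^k_a$. Put $\gamma_l=d_yg_l\in G^1_0$, so that $\kappa\gamma_l=g_l$.

We claim that
\begin{equation}\label{claim}
\theta\in G^k_m,\quad \kappa\theta\in IG\quad\Longrightarrow\quad\theta\in\kappa G+IG.
\end{equation}
This is trivial for $k>r$, and we use descending induction on $k$. Let $k\leq r$, and let $\equiv$ denote
congruence modulo $\kappa G+IG$. Write $\kappa\theta=\sum g_l\alpha_l$ with $\alpha_l\in G^{k-1}_m$. Then
\begin{equation}\label{first}
(m+k)\theta=\kappa d_y\theta+d_y\kappa\theta\equiv\sum_l\gamma_l\wedge\alpha_l .
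\end{equation}
For $1\leq h\leq N$ the form $\gamma_h\wedge\theta\in G^{k+1}_m$ satisfies
$$\kappa(\gamma_h\wedge\theta)=g_h\theta-\sum_lg_l\,\gamma_h\wedge\alpha_l\in IG.$$
By induction $\gamma_h\wedge\theta=\kappa\beta_h+\sum_lg_l\beta_{hl}$ with $\beta_{hl}\in G^{k+1}_{m-1}$.
Applying $\kappa$ we get
$$\sum_lg_l\,(\delta_{hl}\theta-\gamma_h\wedge\alpha_l-\kappa\beta_{hl})=0.$$
The forms in brackets have coefficients in $S_m$, so they lie in $IG$ by $(C_m)$. Summing those with
$h=l$ gives
\begin{equation}\label{second}
N\theta\equiv\sum_l\gamma_l\wedge\alpha_l .
\end{equation}
As $m+k\leq n-1+r<N$, the congruences (\ref{first}) and (\ref{second}) imply $\theta\equiv0$. This
proves (\ref{claim}).

Now let $\sum\xi_lg_l=0$ with $\xi_l\in S_{m+1}$. Write $\xi_l=\kappa\alpha_l$ with $\alpha_l\in G^1_m$.
The form $\zeta=\sum g_l\alpha_l$ has $\kappa\zeta=0$, so $\zeta=\kappa\theta$ for
$\theta=d_y\zeta/(m+2)\in G^2_m$. By (\ref{claim}), $\theta=\kappa\beta+\sum g_l\beta_l$ with
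$\beta_l\in G^2_{m-1}$. Hence $\sum g_l(\alpha_l-\kappa\beta_l)=0$, and $(C_m)$ gives
$\alpha_l-\kappa\beta_l\in IG$. Applying $\kappa$ we find $\xi_l\in I$.
QED

\vspace{4mm}\noindent
Next we consider the Koszul complex of the variables $z$. Let
$L=\calO[y]\otimes\bigwedge(dz_1,\ldots,dz_N)$, and let $\iota$ be the contraction with
$\sum z_l\,\partial/\partial z_l$. Since $\phi_{il}$ and $f_i$ lie in $\m$, we can choose $1$-forms
$\psi_{il}$ and $\chi_i$ with coefficients in $\calO$ such that
$$\iota\psi_{il}=\phi_{il},\qquad\iota\chi_i=f_i.$$
Let
$$\Lambda=\C[y]\otimes\textstyle\bigwedge(e_1,\ldots,e_N,\varepsilon_1,\ldots,\varepsilon_r),$$
graded by $\deg y_i=\deg e_l=1$ and $\deg\varepsilon_i=0$. The $e_l$ and $\varepsilon_i$ are odd
variables, and $\partial_{e_l}$, $\partial_{\varepsilon_i}$ denote derivatives from the left. We define a
homomorphism of $\C[y]$-algebras $\Phi:\Lambda\to L$ by
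$$\Phi(e_l)=\sum_iy_i\psi_{il},\qquad\Phi(\varepsilon_i)=\chi_i.$$
It maps $\Lambda_m$ to forms of degree $m$ in $y$. For $w\in\Lambda$ we have
\begin{eqnarray}
\iota\Phi(w)&=&\sum_lg_l\,\Phi(\partial_{e_l}w)+\sum_if_i\,\Phi(\partial_{\varepsilon_i}w),\label{iota}\\
\partial_{y_i}\Phi(w)&=&\Phi(\partial_{y_i}w)+\sum_l\psi_{il}\wedge\Phi(\partial_{e_l}w),\label{dy}
\end{eqnarray}
as one checks on the generators. Finally we put
$$Z_m=\{w\in\Lambda_m\mid\Phi(w)\in\iota L+JL\}.$$
This is the kernel of the map $\Lambda_m\to\mathrm{Tor}^{\calO}_\bullet(A_m,\C)$ induced by $\Phi$.
Clearly $y_iZ_m\subset Z_{m+1}$.

\begin{lemma}\label{operators}
Let $m\geq0$.
\begin{enumerate}
\item If $(C_m)$ holds, then all $\partial_{e_l}$ and $\partial_{y_i}$ map $Z_{m+1}$ to $Z_m$.
\item If every relation of degree $m$ satisfies $y_k\eta_i-y_i\eta_k\in J$, then
$y_k\partial_{\varepsilon_i}-y_i\partial_{\varepsilon_k}$ maps $Z_{m+1}$ to $Z_{m+2}$.
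\end{enumerate}
\end{lemma}
{\em Proof } Let $w\in Z_{m+1}$ and write
\begin{equation}\label{boundary}
\Phi(w)=\iota\beta+\sum_lg_la_l+\sum_if_ib_i,
\end{equation}
where the forms $a_l$ have degree $m$ in $y$, and $\beta$ and the $b_i$ have degree $m+1$. Applying
$\iota$ and using (\ref{iota}) we obtain
$$\sum_lg_l\bigl(\Phi(\partial_{e_l}w)-\iota a_l\bigr)+
\sum_if_i\bigl(\Phi(\partial_{\varepsilon_i}w)-\iota b_i\bigr)=0.$$
The coefficient of each monomial in the $dz_l$ in this identity is a relation of degree $m$. Under the
hypothesis of 2 it follows that
$$\Phi(y_k\partial_{\varepsilon_i}w-y_i\partial_{\varepsilon_k}w)\equiv\iota(y_kb_i-y_ib_k)\pmod{JL},$$
which proves 2.

If $(C_m)$ holds, we get $\Phi(\partial_{e_l}w)\equiv\iota a_l$ modulo $JL$, so $\partial_{e_l}w\in Z_m$.
Now differentiate (\ref{boundary}) with respect to $y_i$ and use (\ref{dy}). Modulo $JL$ this gives
$$\Phi(\partial_{y_i}w)\equiv\iota\,\partial_{y_i}\beta+\sum_l(\phi_{il}a_l-\psi_{il}\wedge\iota a_l)
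=\iota\Bigl(\partial_{y_i}\beta+\sum_l\psi_{il}\wedge a_l\Bigr).$$
Hence $\partial_{y_i}w\in Z_m$.
QED

\vspace{4mm}\noindent
{\em Proof of Theorem \ref{algebra} } If $\Xi$ is a relation of degree $j$, then so is $z_l\Xi$, and
$$\xi_l=\dv(z_l\Xi)-z_l\dv\Xi\in J.$$
So $(C_j)$ holds, and by Lemma \ref{propagate} we have $(C_m)$ for $j\leq m\leq n$. If $\Xi$ is a
relation of degree $j-1$, then $y_i\Xi$ has degree $j$, so
$$\eta_i+y_i\dv\Xi=\dv(y_i\Xi)\in J.$$
Hence $y_k\eta_i-y_i\eta_k\in J$, and part 2 of Lemma \ref{operators} applies with $m=j-1$.

The image under $\Phi$ of $e_1\cdots e_{n+1}\varepsilon_1\cdots\varepsilon_r$ is a differential form of
degree $N+1$, so it is zero. This monomial therefore lies in $Z_{n+1}$. Applying
$\partial_{e_{n+1}},\ldots,\partial_{e_{j+1}}$ and part 1 of Lemma \ref{operators}, we obtain
\begin{equation}\label{top}
e_1\cdots e_j\,\varepsilon_1\cdots\varepsilon_r\in Z_j.
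\end{equation}
Note also that the operators $\partial_{e_l}\circ y_1$, which replace $e_l$ by $\pm y_1$, preserve $Z_j$.

Suppose that $r\geq2$. Let $w\in Z_j$ be an element which does not involve the variables $y$. Given $i$,
choose $k\neq i$. Then by the two parts of Lemma \ref{operators}
$$\partial_{\varepsilon_i}w=\partial_{y_k}(y_k\partial_{\varepsilon_i}w-y_i\partial_{\varepsilon_k}w)\in Z_j.$$
So we can remove the $\varepsilon_i$ from (\ref{top}) one at a time, and get $e_1\cdots e_j\in Z_j$.
Hence $y_1^j\in Z_j$. This is absurd, since all elements of $\iota L+JL$ have their coefficients in
$\m[y]$.

Thus $r=1$. We drop the index $i$ and write $\partial_l=\partial/\partial z_l$ and
$J_f=(\partial_1f,\ldots,\partial_Nf)\subset\calO$. From (\ref{top}) we get $y^j\varepsilon\in Z_j$, that
is, $y^j\chi\in\iota L+JL$. Applying $\iota$ gives $y^jf\in\m J$. Putting $y=1$ we find
$f\in\m f+\m J_f$, so $f\in J_f$. Condition $(C_j)$ now reads
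\begin{equation}\label{hyp}
\sum_l\xi_l\,\partial_lf\in(f),\quad\xi_l\in\calO\quad\Longrightarrow\quad\xi_1,\ldots,\xi_N\in J_f.
\end{equation}
Therefore $f=\sum c_{hl}\,\partial_hf\,\partial_lf$ for a symmetric matrix $(c_{hl})$ over $\calO$.
Differentiation with respect to $z_k$ yields
$$\sum_l\Bigl(\delta_{kl}-2\sum_h(\partial_k\partial_hf)\,c_{hl}-\sum_h(\partial_kc_{hl})\,\partial_hf\Bigr)
\partial_lf=0.$$
By (\ref{hyp}) the expressions in brackets vanish at the origin. So the Hessian matrix of $f$ at $0$ is
invertible, with inverse $(2c_{hl}(0))$, and $(X,x)$ is an ordinary double point.

Finally, $\xi_l=y^j\sum_hc_{hl}\,\partial_hf$ and $\eta=-y^{j+1}$ define a relation of degree $j$. Its
divergence is congruent to $(N/2-j-1)y^j$ modulo $\m[y]$. As it lies in $J$, we conclude that
$n+1=N=2j+2$.
QED

\section{Local comparison}\label{sec:local}
We begin with cones, which provide the exceptional case. Suppose that the $f_i$ are homogeneous of
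degrees $d_i$. We give a monomial $z^by^a$ in $A$ the weight $|b|+N-\sum(a_i+1)d_i$, which is the weight
of the form $[z^by^a]\,dz_1\wedge\cdots\wedge dz_N$ under scalar multiplication.

\begin{lemma}\label{cone}
Let $(X,x)$ be a homogeneous icis. For $k,q\geq1$ the invariant $b^{k,q}$ is the dimension of the part
of positive weight of $H^q(U,\Omega^k_U)$. For $1\leq p\leq n-1$ the invariant $b^{n-p,p}$ is also the
dimension of the part of positive weight of $A_p$.
\end{lemma}
{\em Proof } Take for $Y$ the blow-up of the vertex, which is the total space of $\calO_E(-1)$. The sheaf
$\Omega^k_Y(\log E)$ is equivariantly the pull-back of its restriction $\calF$ to $E$. Hence
$$H^q(Y,\Omega^k_Y(\log E)(-E))=\bigoplus_{m>0}H^q(E,\calF(m)),$$
whereas $H^q(U,\Omega^k_U)$ is the same sum over all integers $m$. This proves the first statement, and
shows that $\rho_p$ is an isomorphism onto the part of positive weight of $H^p(U,\Omega_U^{n-p})$. That
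part lies in the graded subspace $A_p$ by Lemma \ref{monotone}.
QED

\begin{theorem}\label{main}
Let $(X,x)$ be an icis of dimension $n$ and let $1\leq p<n/2$. The following are equivalent:
\begin{enumerate}
\item $b^{n-p,p}(X,x)=0$;
\item $\rho_p=0$;
\item $n=2p+1$ and $(X,x)$ is an ordinary double point.
\end{enumerate}
\end{theorem}
{\em Proof } Clearly 1 implies 2. Assume 2 and put $j=n-1-p$. Then $j\geq p$, so $\rho_j=0$ by Lemma
\ref{monotone}. By Lemma \ref{dual} the map $d$ vanishes on $H^j(U,\Omega_U^{n-j-1})$. By Lemma
\ref{divergence} every relation of degree $j$ then has its divergence in $J$. Theorem \ref{algebra}
shows that $(X,x)$ is an ordinary double point and that $n=2j+1$, whence $j=p$. This is 3.

For an ordinary double point $A_p=\C y^p$ has weight $n-1-2p$. So 3 implies 1 by Lemma \ref{cone}.
QED

\vspace{4mm}\noindent
For a hypersurface singularity, let $s_k$ be the dimension of $\Gr_F^k$ of the $n$-th cohomology of the
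Milnor fibre. By \cite[Corollary 9]{Ste04} we have
\begin{equation}\label{formula}
\tau-s_{n-1}=q'+b^{n-1,1}.
\end{equation}
The threefold ordinary double point has $\tau=s_2=1$. So the case $p=1$ of Theorem \ref{main} gives the
classification expected in \cite{Ste04}.

\begin{corollary}\label{tjurina}
An isolated hypersurface singularity of dimension $n\geq3$ has $\tau=s_{n-1}$ if and only if it is the
ordinary double point of dimension three.
\end{corollary}

\begin{corollary}
Let $(X,x)$ be an icis of dimension $n$ and let $n/2<k<n$. The following are equivalent:
\begin{enumerate}
\item $\tilde\Omega^k_X\simeq\omega^k_X$;
\item $\tilde\Omega^k_X$ has no cohomology in positive degrees;
\item $n=3$, $k=2$ and $(X,x)$ is an ordinary double point.
\end{enumerate}
\end{corollary}
{\em Proof } It is clear that 1 implies 2, and 3 implies 1 by (\ref{formula}). Assume 2 and put $p=n-k$.
By Theorem \ref{main} we have $n=2p+1$, and we may take $f=\sum z_l^2$. Suppose that $p\geq2$. The
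relation $\xi_l=z_ly^{p-1}$, $\eta=-2y^p$ has divergence $2y^{p-1}$, a non-zero element of weight $2$ in
$A_{p-1}$. By Lemma \ref{divergence} the group $H^{p-1}(U,\Omega^k_U)$ has a non-zero part of weight $2$.
So $b^{k,p-1}>0$ by Lemma \ref{cone}, which contradicts 2. Hence $p=1$.
QED

\vspace{4mm}\noindent {\bf Example }
Theorem \ref{main} fails for every $p$ with $n/2\leq p\leq n-1$. Take $N=n+2$ and
$$f_1=\sum z_l^2,\qquad f_2=\sum\lambda_lz_l^2$$
with distinct $\lambda_l$. Then $g_l=2z_l(y_1+\lambda_ly_2)$, so $J$ contains $z_hz_ly_i$ for $h\neq l$.
Using $f_1$ we see that it also contains $z_l^3y_i$. Hence $\m^3A_p=0$ for $p\geq1$, and the weights of
$A_p$ are at most $n-2p$. By Lemma \ref{cone} we have $b^{n-p,p}=0$ whenever $p\geq n/2$.

\vspace{4mm}\noindent {\bf Example }
On a V-manifold $\tilde\Omega^k_X\simeq\omega^k_X$ for all $k$; see \cite[Sect.~5]{DB}. This applies in
every dimension $n\geq3$ to the isolated singularity $\C^n/\{\pm1\}$, and to the hypersurface
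$z_1z_2=z_3^2$ in $\C^{n+1}$. So Theorem \ref{main} extends neither to all isolated singularities nor to
all hypersurfaces.

\vspace{4mm}\noindent {\bf Remark }
For $n\geq4$, Corollary \ref{tjurina} can also be derived from \cite{Z}. Let $Q=\calO/J_f$, with its
$V$-filtration indexed so that the spectrum lies in $(0,n+1)$. Then $fV^a\subset V^{a+1}$ (see
\cite{SS85}), so $\dim Q/(fQ+V^{>2})\geq s_{n-1}$. Thus $\tau=s_{n-1}$ forces $V^{>2}\subset fQ$. Taking
orthogonal complements for the residue pairing gives $\ker(f)\subset V^{\geq n-1}$. For $n\geq4$ it
follows that $\ker(f)\subset fQ$, and Zhang proves that this inclusion never holds. For $n=3$ the
argument gives no contradiction.

\vspace{4mm}\noindent {\bf Question }
Our method gives no lower bound beyond $b^{n-1,1}\geq1$. Is there, for each $n\geq3$, a constant $c_n>0$
such that $b^{n-1,1}\geq c_n\tau$ for every icis of dimension $n$ other than the threefold ordinary
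double point?

\section{Application to projective hypersurfaces}
We return to the notation of the introduction. The symbols $\tau$, $s_{n-1}$, $q'$ and $b^{n-1,1}$ now
denote the sums of the local invariants over the singular points of $X$, and
$$h^k=\dim\Gr_F^{n-1}H^k_0(X).$$

\begin{theorem}\label{global}
Let $X\subset\PP^{n+1}$ be a hypersurface of degree $d$ and dimension $n\geq3$ with at most isolated
singularities. Let $\nu$ be the number of its singular points, not counting ordinary double points if
$n=3$. Then
$$h^n-\dim\calR_{2d-n-2}+\tau-h^{n+1}\ \geq\ b^{n-1,1}\ \geq\ \nu.$$
In particular, an exact sequence (\ref{seq}) exists if and only if $X$ is smooth or $X$ is a threefold
with only ordinary double points.
\end{theorem}
{\em Proof } By \cite{Gr69} the primitive Hodge number $h_0^{n-1,1}$ of a smooth hypersurface of degree
$d$ is
$$c=\dim\calS_{2d-n-2}-(n+2)\dim\calS_{d-n-1}.$$
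Taking $\Gr_F^{n-1}$ in the specialization sequence of a smoothing of $X$ \cite[Sect.~3]{Ste04} gives
$$h^n-h^{n+1}=c-s_{n-1}.$$
On the other hand $\dim\calR_{2d-n-2}=c+t$, where $t$ is the dimension of the space of syzygies
$\sum G_i\,\partial_iF=0$ with $G_i\in\calS_{d-n-1}$. By (\ref{formula}) the left hand side of the
inequality is therefore equal to
$$\tau-s_{n-1}-t=b^{n-1,1}+q'-t.$$

We show that $t\leq q'$. The space of syzygies is isomorphic to $H^0(\PP^{n+1},\Omega^n(\log X))$, and
$\Omega^n(\log X)/\Omega^n\simeq\omega_X^{n-1}$; see \cite[Sects.~2, 4 and 5]{Ste04}. As
$H^0(\PP^{n+1},\Omega^n)=0$, we get
$$t\leq\dim H^0(X,\omega_X^{n-1})\leq q'+\dim H^0(X,\pi_\ast\Omega_Y^{n-1}(\log E)(-E)).$$
The last group is $\Gr_F^{n-1}H^{n-1}(X,\C)$, which vanishes because
$H^{n-1}(X)\simeq H^{n-1}(\PP^{n+1})$ by the Lefschetz theorem. This proves the first inequality. The
second one is Theorem \ref{main} for $p=1$.

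If an exact sequence (\ref{seq}) exists, the left hand side is zero, so $\nu=0$. Conversely, if $\nu=0$
then $\tilde\Omega_X^{n-1}\simeq\omega_X^{n-1}$, and the sequence is the one constructed in
\cite[Sect.~5]{Ste04}.
QED

\end{document}
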